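\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\St}{\mathcal S}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fh}{\mathfrak h}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{A short proof of metric gluing for\\ Liouville quantum gravity surfaces}
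\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gwynne and Miller proved that a $\sqrt{8/3}$-quantum wedge or cone cut by a suitable
independent SLE$_{8/3}$-type curve is the metric quotient of the resulting pieces. Hughes and
Miller extended this to all $\gamma\in(0,2)$. We give a short proof, valid for every $\gamma$.
A packing argument shows that a path chosen independently of the interface meets it in a set of
zero length for the quotient metric, and the intermediate value theorem then identifies the two
metrics. The proof needs no estimate for quantum boundary length and no property of geodesics.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

A $\gamma$-Liouville quantum gravity (LQG) surface is described by a variant $h$ of the Gaussian
free field (GFF), which gives rise to an area measure $\mu_h$ and a metric $\fd_h$. Cutting a
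quantum wedge along a suitable independent SLE curve produces two quantum wedges, whose conformal
welding is the original surface~\cite{She,DMS}. Gwynne and Miller~\cite{GM19} showed for
$\gamma=\sqrt{8/3}$ that this welding is also a metric gluing: $\fd_h$ is the quotient $\wt\fd$ of
the internal metrics of the pieces. Their theorem is one of the ingredients in the convergence of
self-avoiding walk on random quadrangulations to SLE$_{8/3}$~\cite{GMsaw}. Hughes and
Miller~\cite{HM} later proved it for all $\gamma\in(0,2)$.

The inequality $\fd_h\le\wt\fd$ is immediate. The converse is not, since a path may cross the
interface infinitely often, whereas $\wt\fd$ is defined by finite chains. The proof
in~\cite{GM19} divides the interface into segments of equal quantum length, counts the segments
hit by a geodesic, and re-routes the geodesic along each of them. This requires estimates for the
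Brownian disk comparing boundary length with distance and with area, a proof that geodesics avoid
the boundary, and a topological count of the excursions of the curve from a metric ball.
In~\cite{HM}, the Brownian estimates are replaced by analogous ones proved with the GFF and SLE.

The argument given here has three steps.
\begin{enumerate}
\item A path $P$ of finite length, chosen independently of the interface, meets it in a countable
union of sets of $\fd_h$-dimension less than $1$.
\item Near each point of the interface there are, for arbitrarily small $r$, balls of radius
$r^{1+o(1)}$ which lie inside one piece and within internal distance $r$ of the point. Comparing
volumes shows that the intersection in Step 1 has zero length for $\wt\fd$ as well.
\item The continuous function $\wt\fd(P(0),\cdot)$ therefore maps $P$ to a set of Lebesgue measure
at most the length of $P$. This set is an interval, so $\wt\fd\le\fd_h$.
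\end{enumerate}
The balls in Step 2 come from an estimate on Whitney boxes, which also shows that the internal
metrics extend to the boundary, including the marked points. Apart from the conformal welding
theorem, the inputs are estimates for the whole-plane LQG metric~\cite{DFGPS,AFS} and the one-point
bound for ordinary SLE~\cite{Bef}. The former are more recent than~\cite{GM19}, but they involve no
boundary or interface. No result of~\cite{GM19} or~\cite{HM} is used.

Several ideas are borrowed. From~\cite{GM19} we take the use of independence together with
H\"older continuity (Lemma~4.8 there), the packing of one-sided balls into an ambient ball
(Lemma~4.7), and the summation over blocks of a strip near a marked point (Lemma~2.7). Continuity
of the metric up to a free boundary was proved for general $\gamma$ in~\cite{HM}, where welding is
also used to carry information from the interior to the boundary. Chains of Whitney boxes are
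familiar from the removability theorem of Jones and Smirnov~\cite{JS}. What appears to be new is
the deterministic criterion of Proposition~\ref{prop-criterion}, which makes boundary length and
re-routing unnecessary.

\subsection{Background on SLE and LQG}\label{sec-background}

Fix $\gamma\in(0,2)$. Let $\kappa=\gamma^2$, $Q=2/\gamma+\gamma/2>2$ and $\xi=\gamma/d_\gamma$,
where $d_\gamma$ is the dimension of $\gamma$-LQG.

\subsubsection{The LQG metric}

The metric $\fd_h$ of~\cite{DDDF,GMuniq} is a length metric on the open domain of $h$, and it
induces the Euclidean topology. Its internal metric on an open set $U$ independent of $h$ is
$\fd_{h|_U}$. Adding a continuous function $f$ to $h$ multiplies the length element by $e^{\xi f}$
(Weyl scaling) and the area element by $e^{\gamma f}$. The metric is preserved by the coordinate
change $h\mapsto h\circ\phi+Q\log|\phi'|$ for conformal $\phi$~\cite{GMcoord}, simultaneously for all
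$\phi$~\cite{Dev}. For $\gamma=\sqrt{8/3}$ it is a constant multiple of the Miller--Sheffield
metric used in~\cite{GM19}; see~\cite{GMuniq}.

We quote three estimates. In the first two, $h$ is a whole-plane GFF with average zero on the unit
circle.
\begin{enumerate}[(E1)]
\item \cite[Theorems 1.8 and 1.9]{DFGPS}. Let $U$ be a domain and let $K_1,K_2\subset U$ be disjoint
connected compact sets, each with more than one point. The $\fd_{h|_U}$-diameter of $K_1$ has finite
moments of all orders $p<4d_\gamma/\gamma^2$. The distance $\fd_{h|_U}(K_1,K_2)$ has finite moments
of all real orders.
\item \cite[Theorem 1.7]{DFGPS}, \cite[Theorem 1.1]{AFS}. Almost surely, the identity map from
$(\C,\fd_h)$ to the Euclidean plane is locally H\"older continuous, and
$\mu_h(B_r(z;\fd_h))=r^{d_\gamma+o(1)}$ as $r\to0$, uniformly for $z$ in compact sets.
\item \cite[Proposition 4]{Bef}. Chordal SLE$_\kappa$ in a simply connected domain $O$ comes within
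Euclidean distance $\epsilon$ of $z\in O$ with probability at most
$C(\epsilon/\operatorname{dist}(z,\partial O))^{1-\kappa/8}$. (The half-plane statement transfers to
$O$ by the Koebe distortion theorem.)
\end{enumerate}

\subsubsection{Quantum surfaces}

Let $\St=\R\times(0,\pi)$, and let $h^F$ be the free-boundary GFF on $\St$ with average zero on
$\{0\}\times(0,\pi)$. Its covariance is
\begin{equation}\label{eqn-cov}
-\log|e^z-e^w|-\log|e^z-e^{\bar w}|+2(\re z)_++2(\re w)_+ .
\end{equation}
We have $h^F=B_{2\re z}+h^\dagger$, where $B$ is a two-sided Brownian motion and the law of the
\emph{lateral part} $h^\dagger$ is invariant under horizontal translations and under reflection in
the midline of $\St$.

A quantum wedge of weight $\fw\ge\gamma^2/2$ is called \emph{thick}. One of weight $\fw<\gamma^2/2$
is called \emph{thin}; it is a Poissonian chain of \emph{beads}, whose intensity we call the bead
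measure. A thick wedge, or a sample from the bead measure, is described on $\St$ by a field
\begin{equation}\label{eqn-wedge}
h=X_{\re z}+h^\dagger ,
\end{equation}
with $X$ a continuous process independent of $h^\dagger$~\cite[Section 4]{DMS}. The marked points
are the ends $\pm\infty$. We call $+\infty$ a \emph{finite end} for a thick wedge, and both ends
finite for a bead. Towards a finite end, $X$ is a Brownian motion with negative drift, possibly
conditioned to stay below a given level, or (when $\fw=\gamma^2/2$) a negative multiple of a
three-dimensional Bessel process. In every case, a.s.
\begin{equation}\label{eqn-drift}
X_t\le-|t|^{1/3}\quad\text{for all $t$ sufficiently close to a finite end.}
\end{equation}

A bead can be conditioned on its area and its two boundary lengths. As in~\cite{GM19}, we work with
the usual version of this conditional law, which is \emph{locally a GFF}: each point of $\ol\St$ has
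a neighborhood on which the field is the sum of a continuous function and a field whose law is
absolutely continuous with respect to that of $h^F$. (The three totals can be adjusted by changing
the field outside of the neighborhood.) We use nothing else about the conditioning.

On $\C\setminus\{0\}$, the field of a quantum cone is a whole-plane GFF plus a continuous function,
and that of a doubly marked unit area sphere is locally a whole-plane GFF in the sense just
described. Both have a logarithmic singularity at $0$ of some strength $\alpha<Q$. By scaling, (E1)
and the Borel--Cantelli lemma, points of $\{2^{-k-1}\le|z|\le2^{-k}\}$ can be joined in a slightly
larger annulus by paths of length at most $2^{-k\xi(Q-\alpha)+o(k)}$. Hence the metric on
$\C\setminus\{0\}$ extends by continuity to $0$, and allowing paths to pass through $0$ does not
shorten distances. The same applies at $\infty$ for a sphere.

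\subsubsection{Conformal welding}

We use the following statements from~\cite[Theorems 1.2 and 1.5]{DMS}.
\begin{enumerate}[(W1)]
\item An independent SLE$_\kappa(\fw^--2;\fw^+-2)$ cuts a wedge of weight $\fw^-+\fw^+$ into wedges
of weights $\fw^-$ and $\fw^+$. If the original wedge is thin, one draws such a curve in each bead.
\item An independent whole-plane SLE$_\kappa(\fw-2)$ cuts a cone of weight $\fw$ into a wedge of
weight $\fw$.
\end{enumerate}
The quantum lengths measured from the two sides of the curve agree. So gluing according to quantum
length means identifying the boundary points which occupy the same position in the plane. The curves
are continuous and transient. The chordal ones are simple, and so are the whole-plane ones when
$\fw\ge\gamma^2/2$~\cite{IG1,IG4}.

\subsection{Main results}

Suppose that a surface with field $h$ is cut by curves into open connected pieces $U$. Write
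$\ol U$ for $U$ together with its prime ends which lie over points of $\C$, write $\pi$ for the
projection to $\C$, and let $Y=\bigcup_U\pi(\ol U)$.

\begin{defn}\label{def-gluing}
The surface is the \emph{metric gluing} of its pieces if each $\fd_{h|_U}$ extends by continuity to
a metric on $\ol U$, the metric $\fd_h$ extends by continuity to $Y$, and $\fd_h$ agrees on $Y$ with
the quotient pseudometric
\[
\wt\fd(z,w)=\inf\sum_{i=1}^n\fd_{h|_{U_i}}(x_i,y_i).
\]
The infimum is over finite chains $x_i,y_i\in\ol U_i$ with $\pi x_1=z$, $\pi y_i=\pi x_{i+1}$ and
$\pi y_n=w$.
\end{defn}

For $\gamma=\sqrt{8/3}$, the following statements are Theorems 1.5--1.8 of~\cite{GM19}.

\begin{thm}\label{thm-wedge}
Let $\fw^-,\fw^+>0$ and $\fw=\fw^-+\fw^+$. Let $(\HH,h,0,\infty)$ be a wedge of weight $\fw$ if
$\fw\ge\gamma^2/2$, and otherwise a bead of such a wedge with given area and boundary lengths. Let
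$\eta$ be an independent SLE$_\kappa(\fw^--2;\fw^+-2)$ from $0$ to $\infty$. Almost surely, the
surface is the metric gluing of the components of $\HH\setminus\eta$.
\end{thm}

\begin{thm}\label{thm-cone}
Let $(\C,h,0,\infty)$ be a cone of weight $\fw\ge\gamma^2/2$, and let $\eta$ be an independent
whole-plane SLE$_\kappa(\fw-2)$ from $0$ to $\infty$. Almost surely, the cone is the metric gluing
of the single piece $\C\setminus\eta$.
\end{thm}

\begin{thm}\label{thm-peano}
Let $\gamma=\sqrt{8/3}$. Consider a cone of weight $4/3$ or a unit area sphere, decorated by an
independent space-filling SLE$_6$ from $\infty$ to $\infty$ which is parameterized by quantum area.
Split the curve when it hits the origin (for the cone) or at an independent uniform time (for the
sphere). Almost surely, the surface is the metric gluing of the components of the interiors of the
past and the future.
\end{thm}

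The set $Y$ contains $\HH$ in Theorem~\ref{thm-wedge} and equals $\C$ in Theorem~\ref{thm-cone}. In
Theorem~\ref{thm-peano} it omits only the splitting point, which lies on the boundary of no piece
and is recovered by completion. For $\gamma=\sqrt{8/3}$, the wedge of weight $2$ is the Brownian
half-plane~\cite[Proposition 1.10]{GMuihpq}. The three theorems on gluing Brownian
half-planes~\cite[Theorems 1.1--1.3]{GM19} thus follow from Theorem~\ref{thm-wedge}, from
Theorem~\ref{thm-cone}, and from the two applied in succession.

\subsection{Outline}

Section~\ref{sec-criterion} contains the deterministic criterion. In Section~\ref{sec-boundary} we
prove that quantum wedges have the boundary behavior which it requires. In
Section~\ref{sec-gluing} we bound the intersection of a path with SLE and deduce the theorems.

\section{A criterion for metric gluing}\label{sec-criterion}

Let $U$ be a simply connected domain whose boundary in the Riemann sphere is locally connected. Its
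prime end compactification $\wh U$ is a closed disk, and $\pi:\wh U\to\C\cup\{\infty\}$ is
continuous. Let $d$ be a length metric on $U$ which induces the Euclidean topology.

\begin{defn}\label{def-regular}
A prime end $x$ is \emph{regular} if
\begin{enumerate}[(R1)]
\item $d(z,w)\to0$ as $z,w\to x$, and
\item $\liminf_{z\to x}d(z,U\setminus N)>0$ for every neighborhood $N$ of $x$ in $\wh U$.
\end{enumerate}
By (R1), $d$ extends by continuity to the regular prime ends, and by (R2) the extension is a
metric. A regular prime end $x$ is a \emph{corkscrew point} if for every $u>0$ there are points
$z_n\to x$ in $U$ such that the ball with center $z_n$ and radius $d(z_n,x)^{1+u}$ is relatively
compact in $U$.
\end{defn}

\begin{remark}\label{rem-local}
Condition (R2) says that short paths which start near $x$ stay near $x$. Consequently both notions
depend only on the lengths of paths in an arbitrarily small neighborhood of $x$. They are
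unaffected if these lengths change by factors bounded away from $0$ and $\infty$.
\end{remark}

Call a subset of a metric space \emph{small} if it is a countable union of relatively compact sets,
each of upper Minkowski dimension less than $1$.

\begin{prop}\label{prop-criterion}
Let $\Omega\subset\C$ be a domain with a Borel measure $\mu$ and a length metric $d$ inducing the
Euclidean topology. Let $K\subset\Omega$ be relatively closed. Suppose that each component $U$ of
$\Omega\setminus K$ is a domain as above, and let $d_U$ be the internal metric of $d$ on $U$. Assume
the following.
\begin{enumerate}[(i)]
\item For some $\Delta>0$, we have $\mu(B_r(z;d))=r^{\Delta+o(1)}$ as $r\to0$, uniformly for $z$ in
compact subsets of $\Omega$.
\item For each $U$, the prime ends over $\Omega$ are regular for $d_U$, and all but countably many
of them are corkscrew points.
\item Each point of $K$ has a neighborhood in $K$ which is covered by finitely many of the sets
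$\partial U$.
\item For all $z,w$ in some dense subset of $\Omega$, the distance $d(z,w)$ is the infimum of the
lengths of the paths $P$ from $z$ to $w$ for which $P\cap K$ is small in $(\Omega,d)$.
\end{enumerate}
Let $\wt d$ be a pseudometric on $\Omega$, possibly taking the value $\infty$, such that
$\wt d(\pi x,\pi y)\le d_U(x,y)$ for every $U$ and all $x,y\in\wh U$ over $\Omega$. Then
$\wt d\le d$.
\end{prop}

\begin{proof}
\textit{Step 1: $\wt d$ is continuous.} We show that $\wt d(z_n,x)\to0$ whenever $z_n\to x$ in
$\Omega$. This is clear if $x\notin K$, so let $x\in K$. Suppose first that $z_n\in K$ for all $n$.
By (iii), any subsequence has a further subsequence which lies in a single $\partial U$ and has
lifts converging in $\wh U$. The limit is a prime end over $x$, so its regularity gives the claim.

If $z_n\notin K$, follow a path from $z_n$ to $x$ of length at most $2d(z_n,x)$ until it first hits
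$K$, at a point $x_n$. This portion of the path lies in one component and accumulates at a prime end
over $x_n$. Hence $\wt d(z_n,x_n)\le2d(z_n,x)$. Since $x_n\to x$, we are back in the first case.
As $\Omega$ is connected, it also follows that $\wt d$ is finite.

\step{Step 2: if $A\subset K$ is small and $f:\Omega\to\R$ is $1$-Lipschitz for $\wt d$, then $f(A)$
is Lebesgue null.} We may assume that $A$ is relatively compact and can be covered by $O(r^{-s})$
$d$-balls of radius $r$, where $s<1$. Fix $u>0$ with $s+2u<1$. By (i), the $r$-neighborhood of $A$
satisfies
\begin{equation}\label{eqn-nbhd}
\mu(B_r(A;d))=O(r^{\Delta-s-u}).
\end{equation}
For $r\in\{2^{-k}:k\ge1\}$, let $A_r$ be the set of $x\in A$ for which there is a Borel set
\[
B_x\subset B_r(x;d)\cap B_r(x;\wt d)\qquad\text{with}\qquad\mu(B_x)\ge r^{\Delta+u}.
\]

All but countably many $x\in A$ belong to infinitely many $A_r$. Indeed, by (ii) and (iii) we may
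suppose that $x=\pi\wh x$ for a corkscrew point $\wh x$ of some $U$. Given $v>0$, there are $z\in U$
with $\rho:=d_U(z,\wh x)$ arbitrarily small for which $B_x:=B_{\rho^{1+v}}(z;d_U)$ is relatively
compact in $U$. A path from $z$ of length less than $\rho^{1+v}$ cannot leave $U$, so $B_x$ is also
the $d$-ball with this center and radius. By (i), $\mu(B_x)=\rho^{(1+v)\Delta+o(1)}$. Moreover $B_x$
lies within distance $2\rho$ of $x$ for both $d$ and $\wt d$. If $v\Delta<u$ and $\rho$ is small,
then $x\in A_r$ for the dyadic $r\in[2\rho,4\rho)$.

Points of $A_r$ at mutual $\wt d$-distance at least $2r$ have disjoint sets $B_x$. By
\eqref{eqn-nbhd}, a maximal family of such points has $O(r^{-s-2u})$ elements, and the
$\wt d$-balls of radius $2r$ around them cover $A_r$. Thus $f(A_r)$ has outer measure
$O(r^{1-s-2u})$. This is summable over dyadic $r$, so $f(A)$ is null.

\step{Step 3: conclusion.} Let $P:[0,L]\to\Omega$ be a path from $z$ to $w$ as in (iv),
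parameterized by $d$-length, and let $f=\wt d(z,\cdot)$. On each interval of $\{t:P(t)\notin K\}$
the path stays in one component, so $f\circ P$ is $1$-Lipschitz there. Hence $f(P\setminus K)$ has
measure at most $L$. By Step 2, $f(P\cap K)$ is null. By Step 1, $f\circ P$ is continuous, so its
range contains $[0,\wt d(z,w)]$. Therefore $\wt d(z,w)\le L$. This proves $\wt d\le d$ on a dense
set, and by Step 1 everywhere.
\end{proof}

\section{The boundary of a quantum wedge}\label{sec-boundary}

The purpose of this section is to prove the following.

\begin{prop}\label{prop-boundary}
Let $h$ be the field~\eqref{eqn-wedge} of a thick wedge or of a sample from the bead measure. Almost
surely, every point of $\R\times\{0,\pi\}$ is a corkscrew point for $\fd_h$, and each finite end is
regular.
\end{prop}

We tile $\St$ by \emph{boxes}. The boxes of level $n\ge0$ are the rectangles
\[
[j2^{-n},(j+1)2^{-n}]\times[\pi2^{-n-2},\pi2^{-n-1}],\qquad j\in\Z,
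\]
and their reflections in the midline. The $k$th \emph{block} is $[k,k+1]\times(0,\pi)$; it contains
$2^{n+1}$ boxes of level $n$. For a box $R$ of level $n$, let $R^*$ and $V$ be its open Euclidean
neighborhoods of radii $2^{-n-2}$ and $2^{-n-1}$. The triples $(R,R^*,V)$ are all similar, and
$\ol V\subset\St$. For a field $g$, set
\[
a_g(R)=\max_{z,w\in R}\fd_{g|_{R^*}}(z,w),\qquad b_g(R)=\max_{z\in R}\fd_g(z,\partial R^*).
\]
The next lemma will show that $a$ decays exponentially with the level and that $b$ is not much
smaller than $a$.

\begin{lem}\label{lem-box}
Uniformly over $n\geq 0$ and the boxes $R$ of level $n$ in block $1$,
\[
\E\bigl[a_{h^F}(R)^{1/\xi}\bigr]=O(2^{-(Q-1)n}),\qquad
\E\bigl[(a_{h^F}(R)/b_{h^F}(R))^p\bigr]=O_p(1)\quad\text{for every }p>0.
\]
\end{lem}

\begin{proof}
\textit{Step 1: a box of fixed size.} Fix a box of level $0$, and let $g$ be a whole-plane GFF.
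Frame $R$ by four thin open rectangles in $R^*\setminus R$ which overlap at the corners. In each
rectangle, fix two transversal segments, one beyond each of the two overlaps. Let $L$ be the sum of
the four internal distances between these pairs of segments. Paths which nearly realize these
distances form a connected set separating $R$ from $\partial R^*$. Each point of $R$ can be joined
to this set in $R^*$ at cost at most $b_g(R)$, so
\[
a_g(R)\le2b_g(R)+L .
\]
Also $b_g(R)\ge\fd_g(R,\partial R^*)$. By (E1), $a_g/b_g$ has all positive moments, and $a_g$ has
moments of all orders less than $4d_\gamma/\gamma^2$. The latter number exceeds
$1/\xi=d_\gamma/\gamma$.

On $V$, the field $g$ is the sum of a zero-boundary GFF $h^0$ and a Gaussian harmonic function, whose
supremum norm on $R^*$ has Gaussian tails. By Weyl scaling and H\"older's inequality, the same two
moment statements hold for $h^0$.

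\step{Step 2: a box of level $n$.} For a box in block $1$, the set $V$ is disjoint from
$\{0\}\times(0,\pi)$. By the Markov property, $h^F|_V=h^0+\fh$, where $h^0$ is a zero-boundary GFF on
$V$ and $\fh$ is an independent centered Gaussian harmonic function. By the coordinate change
formula, $(a_{h^0},b_{h^0})$ has the law of $2^{-n\xi Q}$ times the corresponding pair at level $0$.

Let $W$ be the neighborhood of $R$ of radius $3\cdot2^{-n-3}$. For $z,w\in W$, the
covariance~\eqref{eqn-cov} equals $-\log|z-w|+n\log2+O(1)$, while that of $h^0$ equals
$-\log|z-w|-n\log2+O(1)$. Thus
\[
\operatorname{Cov}(\fh(z),\fh(w))=2n\log2+O(1),\qquad\operatorname{Var}(\fh(z)-\fh(w))=O(1).
\]
By the mean value property, the oscillation of $\fh$ on $R^*$ is at most a constant times the
average over $W$ of $|\fh-\fh(z_0)|$, where $z_0$ is the center of $R$. So it has bounded mean.
The supremum $M$ of a centered Gaussian field with variance at most $\sigma^2$ satisfies
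$\E e^{\lambda M}\le e^{\lambda\E M+\lambda^2\sigma^2/2}$. This gives
\[
\E\exp\Bigl(\sup_{R^*}\fh\Bigr)=O(2^n),\qquad
\E\exp\Bigl(\lambda\operatorname*{osc}_{R^*}\fh\Bigr)=O_\lambda(1)\quad\text{for all }\lambda>0.
\]
By Weyl scaling, adding $\fh$ multiplies $a^{1/\xi}$ by at most $e^{\sup\fh}$ and multiplies $a/b$
by at most $e^{\xi\operatorname{osc}\fh}$. The lemma follows from the independence of $h^0$ and
$\fh$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-boundary}]
\textit{Step 1: bounds for all boxes.} Let $c=\xi(Q-2)/2>0$, and let $M_k$ be the supremum of
$2^{cn}a_{h^\dagger}(R)$ over all $n$ and all boxes $R$ of level $n$ in block $k$. The $M_k$ are
identically distributed. By Lemma~\ref{lem-box},
\[
\E\sum_{n\ge0}\ \sum_{R\text{ of level $n$ in block }1}\bigl(2^{cn}a_{h^F}(R)\bigr)^{1/\xi}
\le C\sum_{n\ge0}2^{-(Q-2)n/2}<\infty .
\]
Since $h^\dagger=h^F-B_{2\re z}$, Weyl scaling and the Cauchy--Schwarz inequality give
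$\E M_1^{1/(2\xi)}<\infty$. By the Borel--Cantelli lemma, a.s.\ $M_k\le|k|^{4\xi}$ for large $|k|$.
For a box of level $n$ in block $k$ we have
\begin{equation}\label{eqn-decay}
a_h(R)\le m_k2^{-cn},\qquad\text{where }m_k:=M_k\exp\Bigl(\xi\max_{[k-1,k+2]}X\Bigr).
\end{equation}
By~\eqref{eqn-drift}, the series $\sum m_k$ converges towards each finite end.

The second bound of Lemma~\ref{lem-box} and the Borel--Cantelli lemma show that a.s.\
$a_{h^F}/b_{h^F}\le2^{o(n)}$, uniformly over the boxes of level $n$ in block $1$. By Weyl scaling
and stationarity, the same holds for $h$ in every block. Combining this with~\eqref{eqn-decay}, we
find that a.s., for every $u>0$,
\begin{equation}\label{eqn-depth}
b_h(R)\ge a_h(R)^{1+u}\quad\text{for all but finitely many boxes in each block.}
\end{equation}

\step{Step 2: proof of (R1).} Let $x\in\R\times\{0,\pi\}$. For each $n$, choose a box $R_n(x)$ of
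level $n$ on the same side of the midline as $x$, whose horizontal range contains $\re x$.
Consecutive boxes of this column intersect. A point $z\in\St$ with $|z-x|<2^{-n}$ lies in a box of
level at least $n$. Following its own column towards the midline, we reach a box of level $n$ which
meets $R_n(x)$. By~\eqref{eqn-decay}, the set of such $z$ has $\fd_h$-diameter $O(2^{-cn})$, which
proves (R1) at $x$. In the same way, block $k$ has diameter $O(m_k)$. Since $\sum m_k$ converges,
(R1) also holds at each finite end.

\step{Step 3: proof of (R2).} By Remark~\ref{rem-local}, the validity of (R2) at all points of one
boundary line is a property of $h^\dagger$ alone. So we may check it for a wedge of weight $2$. By
(W1), we can realize this wedge as the region $U$ to the left of an SLE$_\kappa$ curve $\eta$ on a
wedge $(\HH,h',0,\infty)$ of weight $4$. The conformal map $\St\to U$ extends to a homeomorphism of
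the closures in the sphere, and it takes one boundary line to $\eta\setminus\{0\}\subset\HH$. At the
points of this line (R2) holds, because $\fd_{h'|_U}\ge\fd_{h'}$ and $\fd_{h'}$ induces the
Euclidean topology on $\HH$. Reflection symmetry gives the other line.

We now know that $\fd_h$ extends to a continuous metric on $\R\times[0,\pi]$. By compactness, any
two distinct vertical segments are at positive distance from each other. This implies (R2) at the
ends.

\step{Step 4: corkscrew points.} Fix $x\in\R\times\{0,\pi\}$ and $u\in(0,1)$, and write
$a_n=a_h(R_n(x))>0$. Since $a_n\to0$, there are infinitely many $n$ with $a_n=\max_{m\ge n}a_m$. For
such an $n$, let $z_n\in R_n(x)$ attain the maximum in the definition of $b_h(R_n(x))$. When $n$ is
large, \eqref{eqn-decay} gives
\[
\fd_h(z_n,x)\le\sum_{m\ge n}a_m\le a_n^{1-u}\sum_{m\ge n}a_m^u\le a_n^{1-u}.
\]
By~\eqref{eqn-depth}, the ball of radius $a_n^{1+u}$ around $z_n$ is contained in $R_n(x)^*$, so it
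is relatively compact in $\St$. Its radius is at least $\fd_h(z_n,x)^{(1+u)/(1-u)}$. Since $u$ is
arbitrary, $x$ is a corkscrew point.
\end{proof}

\section{Metric gluing}\label{sec-gluing}

\subsection{Intersections of a path with SLE}

The remaining input for Proposition~\ref{prop-criterion} is condition (iv). Since countable unions
of small sets are small, it is enough to know that our curves look locally like ordinary SLE.

\begin{lem}\label{lem-sle}
Let $P:[0,L]\to\C$ be a deterministic H\"older continuous path. Let $\eta$ be a chordal
SLE$_\kappa(\rho^-;\rho^+)$ in $O=\HH$ with $\rho^\pm>-2$, or a whole-plane SLE$_\kappa(\rho)$ with
$\rho\ge\kappa/2-2$, in which case $O=\C\setminus\{0\}$. Almost surely, $\{t:P(t)\in\eta\cap O\}$ is
a small subset of $[0,L]$.
\end{lem}

\begin{proof}
We first prove the statement for ordinary chordal SLE$_\kappa$ in an arbitrary simply connected
domain $O$. Let $\beta$ be a H\"older exponent of $P$, let $\theta=\beta(1-\kappa/8)$, and let
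$F\subset O$ be compact. Divide $[0,L]$ into $2^k$ equal intervals. By (E3), the image of each one
meets $\eta\cap F$ with probability $O(2^{-\theta k})$. By Markov's inequality and the
Borel--Cantelli lemma, a.s.\ at most $2^{(1-\theta/2)k}$ of them do so when $k$ is large. Thus
$P^{-1}(\eta\cap F)$ has upper Minkowski dimension less than $1$. Now let $F$ exhaust $O$.

For the curves in the statement, use the capacity parameterization. Let $q$ be a rational time at
which the driving function is not at a force point. Condition on the curve up to time $q$, and apply
the Loewner map. Let $\tau_q>q$ be the first time at which the image of the curve has traveled half
of the distance from its starting point to the nearest force point or target point. By Girsanov's
theorem, together with the radial-to-chordal coordinate change in the whole-plane
case~\cite[Theorems 3 and 6]{SW}, the conditional law of $\eta|_{[q,\tau_q]}$ is absolutely
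continuous with respect to that of an initial segment of chordal SLE$_\kappa$ in the unexplored
domain. By the first paragraph, $P^{-1}(\eta((q,\tau_q)))$ is a.s.\ small.

If $\eta(s)\in O$, then the driving function is not at a force point at time $s$. By continuity,
$s\in(q,\tau_q)$ for every rational $q<s$ close enough to $s$. So these countably many segments
cover $\eta\cap O$.
\end{proof}

\subsection{Wedges and cones}

We apply Proposition~\ref{prop-criterion} with $d=\fd_h$ and $\mu=\mu_h$, with $\Omega=\HH$ or
$\C\setminus\{0\}$, and with $K$ equal to the part of the interface in $\Omega$. The following three
observations are common to all of the theorems.

First, \emph{conditions (i) and (iv) hold a.s.} Each of our fields is locally a whole-plane GFF in
$\Omega$, so (E2) applies to it. This gives (i). For (iv), condition on $h$. For each pair of
rational points of $\Omega$, choose a sequence of paths in $\Omega$ between them whose lengths tend
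to their distance. Parameterize these paths by length. By (E2) they are H\"older continuous, and
the interface is independent of them. Lemma~\ref{lem-sle} applies to each one, and a $1$-Lipschitz
image of a small set is small.

Second, \emph{boundary behavior transfers between fields.} Fix the interface and a relatively open
set $N$ of unmarked points of the closed domain. By Remark~\ref{rem-local} and Weyl scaling, whether
the prime ends over $N$ are regular, or are corkscrew points, is determined by the field on $N$ and
is unchanged by adding a continuous function. An almost sure statement of this kind for a GFF
therefore holds for every field which is locally that GFF and is independent of the interface.

Third, \emph{it suffices to check (ii), (iii), and the two extensions in
Definition~\ref{def-gluing}.} Indeed, $\fd_h\le\fd_{h|_U}$ on $U$, hence on $\ol U$ by continuity,
and the triangle inequality gives $\fd_h\le\wt\fd$ on $Y$. Proposition~\ref{prop-criterion} gives
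$\wt\fd\le\fd_h$ on $\Omega$. Each point of $Y$ is the projection of a point of some $\ol U$, so it
is a limit of points of $U\subset\Omega$ for both $\wt\fd$ and $\fd_h$. Hence $\wt\fd=\fd_h$ on $Y$.

\begin{proof}[Proof of Theorem~\ref{thm-wedge}]
Take $\Omega=\HH$. The pieces are Jordan domains in the sphere, so their prime ends are their
boundary points. Suppose $\eta(t)\in\HH$. The excursion of $\eta$ away from $(-\infty,0]$ which
straddles $t$ (possibly the whole curve) lies on the boundary of a single piece. It contains a
neighborhood of $\eta(t)$ in $K$, since $\eta$ is simple and transient. This proves (iii).

If $\fw\ge\gamma^2/2$, then by (W1) each piece is a thick wedge or one of the beads of a thin wedge.
By Proposition~\ref{prop-boundary}, a.s.\ each piece is regular at all of its boundary points in
$\C$, and all of these except its marked points are corkscrew points. This proves (ii) and the
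extension of $\fd_{h|_U}$. The same proposition applied to $h$ extends $\fd_h$ to $\ol\HH$.

Now let $\fw<\gamma^2/2$. The same reasoning, applied to a thin wedge of weight $\fw$, gives these
conclusions for almost every sample from its bead measure. Such a sample differs from $h^F$ by a
continuous function on $\ol\St$. By the second observation, the conclusions pass to $h^F$, and then
to the conditioned bead, at all points of $\ol\HH\setminus\{0\}$. This is all that we need: both
$\fw^-$ and $\fw^+$ are less than $\gamma^2/2$, so $\eta$ hits both boundary rays arbitrarily close
to $0$, and $0\notin Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cone}]
Take $\Omega=\C\setminus\{0\}$. There is only one piece, so (iii) is trivial. By (W2), this piece is
a thick wedge with its finite end at $0$. Proposition~\ref{prop-boundary} gives (ii) and the
extension of its metric to all prime ends over $\C$. The extension of $\fd_h$ to $0$ was noted in
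Section~\ref{sec-background}.
\end{proof}

\subsection{Space-filling SLE}

\begin{proof}[Proof of Theorem~\ref{thm-peano}]
We begin with the cone, and take $\Omega=\C\setminus\{0\}$. The pieces are the components of
$\C\setminus(\eta^L\cup\eta^R)$, where $\eta^L$ and $\eta^R$ are the left and right boundaries of
the past. Each of these two curves is a whole-plane SLE$_{8/3}(-2/3)$, so Lemma~\ref{lem-sle}
applies to it. Given either one, the other is a chordal SLE$_{8/3}(-4/3;-4/3)$ in its
complement~\cite[Theorems 1.1 and 1.11]{IG4}, \cite[Footnote 4]{DMS}. By (W2) and (W1), the pieces
are the beads of two wedges of weight $2/3$. In particular, their closures are compact subsets of
$\Omega$. Proposition~\ref{prop-boundary} gives (ii) and the extension of their metrics.

For (iii), note that at any given time after its start, $\eta^R$ is away from at least one of the
two sides of the slit $\eta^L$. Its excursion from that side lies on the boundary of a single piece.
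The same holds with the curves exchanged. So each point of $K$ has a neighborhood in $K$ which is
covered by the boundaries of at most two pieces. This completes the proof for the cone.

For the sphere, the splitting point is a sample from $\mu_h$ which is independent of the
space-filling curve, viewed modulo parameterization. The law of this curve is translation
invariant. After moving the splitting point to $0$, we therefore have a doubly marked sphere and an
independent pair $(\eta^L,\eta^R)$ with the same law as before. Condition (iii) concerns only these
curves. Since the closure of every piece is a compact subset of $\Omega$, the second observation
transfers (ii) and the extension of the internal metrics from the cone to the sphere.
\end{proof}

\end{document}
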